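# The Smallest Arithmetic Hyperbolic Manifold of Even Dimension Is Noncompact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belolipetsky and Emery conjectured that for $n\ne3$ the smallest orientable hyperbolic $n$-manifold is noncompact, and they treated arithmetic manifolds of dimension $n\ge30$. We prove the conjecture for all arithmetic manifolds of even dimension, and for those of simplest type in odd dimension $n\ge9$.

## 1. Introduction

In each dimension there is a complete hyperbolic manifold of least volume. In dimension $3$ it is closed, because Dehn filling decreases volume. Belolipetsky and Emery [BE] conjectured that this happens in no other dimension: if $n\neq3$, every closed orientable hyperbolic $n$-manifold is larger than some noncompact orientable one.

For $n=2,4,6$ this holds because closed orientable hyperbolic manifolds have even Euler characteristic, while there are noncompact orientable arithmetic ones with $|\chi|=1$ [RT, ERT]. In dimension $8$, very small noncompact examples were found by Everitt and Howlett [EH]. The main theorem of [BE] covers arithmetic manifolds of dimension $n\ge30$. Its authors expected dimensions below $10$ to require new ideas or substantial computation.

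The corresponding question for orbifolds is better understood. Using Prasad's volume formula, Belolipetsky [B] found the smallest arithmetic hyperbolic orbifolds of even dimension. Thilmany [T] and Džambić–Holm–Köhl [DHK] found the lattices of minimal covolume in $\mathrm{SL}_n(\mathbf R)$ and $\mathrm{Sp}_{2n}(\mathbf R)$. Manifolds are harder, because small closed orbifolds can be far smaller than the known noncompact manifolds, and their smooth covers need not be congruence covers. We prove the following.

**Theorem 1.1.** *Let $N$ be a closed orientable arithmetic hyperbolic $n$-manifold. Suppose that $n$ is even, or that $n\ge9$ is odd and $N$ is of simplest type (defined by a quadratic form). Then some noncompact orientable arithmetic hyperbolic $n$-manifold has smaller volume than $N$.*

For even $n\geq 8$ this is a special case of a result on more general symmetric spaces.

**Theorem 1.2.** *Let $X$ be the symmetric space of one of the following groups:*

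- *$\mathrm{SO}(p,q)$ with $pq\neq0$ and $p+q=2r+1$, where either $r\ge6$, or $r\ge4$ and $p-q\equiv\pm1 \pmod 8$;*
- *$\mathrm{Sp}_{2r}(\mathbf R)$ with $r\ge4$;*
- *$F_{4(4)}$, $F_{4(-20)}$, $E_{7(7)}$, $E_{7(-25)}$, $E_{8(8)}$, $E_{8(-24)}$.*

*Then $X$ covers a noncompact orientable arithmetic manifold that is smaller than every closed arithmetic manifold covered by $X$.*

Unless $X$ is real hyperbolic, arithmeticity is automatic here, by the theorems of Margulis, Corlette and Gromov–Schoen.

We do not settle the conjecture in full. Nothing is claimed about non-arithmetic manifolds, about $n=5,7$, or about odd-dimensional arithmetic manifolds that are not of simplest type.

### 1.1 Outline of the argument

The strategy is that of [DHK] and [T]. We fix a reference example over $\mathbf Q$, use Prasad's formula and discriminant bounds to confine any competitor to a few number fields, and eliminate those fields by local arguments.

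The reference manifold is built in Section 3 from the fact that matrices which are unitriangular modulo $4$ form a torsion-free group. In rank $r$ this costs an index of about $4^{r^2}$, against $6^{r^2}$ in [BE]. Five fields survive the comparison.

In Section 4 we use that the normalized volume of a closed manifold is an integer. Extracting information from zeta values in this way goes back to [PY], [E] and [BE]. We combine it with Kummer congruences, which handle all ranks and all parahoric subgroups at once. In odd dimensions (Section 5), finite reflection groups replace this integrality.

### 1.2 Notation and conventions

- $k$ is a totally real number field of degree $d$, discriminant $D$ and class number $h$. The residue field at a finite place $v$ has $q_v$ elements.
- $G$ is the group of real points of the simply connected algebraic group attached to $X$, and $r$ is its absolute rank. Its center $C$ has order at most $2$. A bar denotes passage to the adjoint group.
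- For a lattice $\Gamma\subset G/C$ we put $\nu(\Gamma)=\nu(\Gamma\backslash X)=\operatorname{vol}(\Gamma\backslash X)/\operatorname{vol}(X_u)$, where $X_u$ is the simply connected compact dual.
- $c_j=(2j-1)!/(2\pi)^{2j}$ for $j\in\frac12\mathbf Z_{>0}$.
- For the groups in Theorem 1.2, the degrees of the Weyl group are the numbers $2j$ with $j\in J$. Here $J=\{1,\dots,r\}$ in types $B_r$ and $C_r$. In types $F_4,E_7,E_8$ it is $\{1,3,4,6\}$, $\{1,3,4,5,6,7,9\}$ and $\{1,4,6,7,9,10,12,15\}$. Note that $1,4\in J$ always.

## 2. Preliminaries

### 2.1 Number fields

Every ideal class contains an integral ideal of norm at most $m=d!\,d^{-d}\sqrt D$. Summing $(m/N\mathfrak a)^2$ over all integral ideals $\mathfrak a$ gives
$$h\le\zeta_k(2)\,(d!/d^d)^2D.\tag{2.1}$$

Let $s$ be the number of totally positive classes in $k^\times/k^{\times2}$ with even valuation everywhere. Then $s\le2^{d-1}h$, and $s=1$ if the narrow class number is $1$. If odd valuations are allowed on a finite set $T$, there are at most $2^{|T|}s$ classes.

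We call $k$ *exceptional* if it is quadratic with $D=5,8,12,13$ or cubic with $D=49$. Every other $k\ne\mathbf Q$ satisfies
$$D=17\text{ or }D\ge21\ \ (d=2),\qquad D\ge81\ \ (d=3),\qquad D>4.9^d\ \ (d\ge4).\tag{2.2}$$
The last inequality follows from Odlyzko's bound $D>13.047^de^{-3.8667}$ [O]. In all these cases $D^{1/d}\ge\sqrt{17}$. The fields with $D=5,8,13,17,49$ have narrow class number $1$, and $h=1$ for $D=12$.

We also need Mazur's measure [L, Ch. 2 and 4]. Let $\chi$ be a primitive Dirichlet character of conductor $f$, let $p$ be prime, and let $u$ be an odd integer prime to $fp$. On $Y=\varprojlim(\mathbf Z/fp^i)^\times$ there is a $\mathbf Z$-valued measure $E_u$, depending only on $Y$ and $u$, such that $E_u(-A)=-E_u(A)$ and
$$\int_Y\chi(y)y^{2j-1}\,dE_u=-(1-\chi(u)u^{2j})(1-\chi(p)p^{2j-1})L(1-2j,\chi)\qquad(j\ge1).\tag{2.3}$$
The power of $y$ is taken in $\mathbf Z_p^\times$.

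### 2.2 Algebraic groups

The first lemma is a variant of Minkowski's lemma. For $m=2$ it is the classical fact that $\Gamma_1(4)$ is torsion-free.

**Lemma 2.1.** *The group of matrices in $\mathrm{GL}_m(\mathbf Z_2)$ that are upper unitriangular modulo $4$ is torsion-free.*

*Proof.* This is a pro-$2$ group, so it suffices to show that $g^2=1$ implies $g=1$. Put $A=1-g$. Then $A^2=2A$, and the entries of $A$ on and below the diagonal are divisible by $4$.

Suppose that $A$ has an odd entry. Let $j$ be the first column containing one, and let $i$ be the last row with $A_{ij}$ odd. Consider
$$2A_{ij}=\sum_lA_{il}A_{lj}.$$
If $l\le i$, then $4\mid A_{il}$. If $l\ge j$, then $4\mid A_{lj}$. If $i<l<j$, then both factors are even. Hence $4\mid2A_{ij}$, a contradiction.

So $A/2$ is an integral idempotent. It is nilpotent modulo $2$, and therefore zero. ∎

**Corollary 2.2.** *Let $\mathcal G$ be a semisimple group scheme over $\mathbf Z_2$ and $\mathcal U$ the unipotent radical of a Borel subgroup. Let $K\subset\mathcal G(\mathbf Z_2)$ be the preimage of $\mathcal U(\mathbf Z/4)$. Then $K$ is torsion-free, and its index is*
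$$2^{\dim\mathcal G-\dim\mathcal U}\,[\mathcal G(\mathbf F_2):\mathcal U(\mathbf F_2)].$$

*Proof.* The group $\mathcal U$ acts trivially on the graded pieces of the height filtration of the Lie algebra. So $\mathrm{Ad}(K)$ is torsion-free by Lemma 2.1. A central element of $K$ lies in a maximal torus of the Borel subgroup, hence is trivial modulo $4$. Having finite order, it is trivial. The index follows from smoothness. ∎

In the next two lemmas, $G$ is as in Theorem 1.2.

**Lemma 2.3.** *Arithmetic lattices in $G$ that are defined over $\mathbf Q$ are not cocompact.*

*Proof.* For any $\mathbf Q$-form of $G$, some vertex of the Dynkin diagram is distinguished in the Tits index at every place. In Bourbaki's numbering one can take vertex $1$ for $B_r$ and $E_7$, and vertex $2$ for $C_r$. Groups of type $F_4$ and $E_8$ split at every prime. By the Hasse principle for flag varieties [H], the form is isotropic. Godement's criterion now applies. ∎

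**Lemma 2.4.** *If $\Gamma\subset G/C$ is a torsion-free cocompact lattice, then $\nu(\Gamma)\in\mathbf Z$.*

*Proof.* The group $G$ has a compact Cartan subgroup $H$, and $\Gamma\backslash G/H$ is a compact complex manifold. The dual flag manifold has Todd genus $1$. By Hirzebruch proportionality [GS], the Todd genus of $\Gamma\backslash G/H$ is $\pm\nu(\Gamma)$, and this is an integer by the index theorem. ∎

For $X=\mathbf H^{2r}$ we have $\nu=|\chi|/2$, and Lemma 2.4 says that $\chi$ is even.

### 2.3 Prasad's volume formula

An arithmetic lattice $\Gamma\subset G/C$ comes from a simply connected $k$-group $\mathbb G$ that gives $G$ at one real place and is compact at the others. By [BP, Prop. 1.2], $\Gamma\subset\overline{\mathbb G}(k)$.

At each finite place $v$, the group $\Gamma$ is bounded and so fixes a point $x_v$ of the Bruhat–Tits building. For almost all $v$ we take the hyperspecial point given by a fixed integral structure. The stabilizers $P_v\subset\mathbb G(k_v)$ of these points are parahoric, and $\Lambda=\mathbb G(k)\cap\prod_vP_v$ is a principal arithmetic subgroup containing $C$. Every element of $\Gamma$ that lifts to $\mathbb G(k)$ lies in $\overline\Lambda$.

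Let $M_v$ be the reductive quotient of $P_v$. Let $\mathcal M_v$ be that of a parahoric subgroup of maximal volume in the quasi-split inner form. Put
$$\lambda_v=q_v^{(\dim M_v-\dim\mathcal M_v)/2}\,\frac{|\mathcal M_v(\mathbf F_{q_v})|}{|M_v(\mathbf F_{q_v})|}.$$

**Theorem 2.5** ([P, Thm. 3.7]). *One has $\nu(\overline\Lambda)=|C|\,Z\prod_v\lambda_v$. For the groups of Theorem 1.2,*
$$Z=Z(k)=\prod_{j\in J}D^{2j-1/2}c_j^d\,\zeta_k(2j)=\prod_{j\in J}2^{-d}|\zeta_k(1-2j)|.$$
*For the spin group of a quadratic form in $2r$ variables, whose discriminant algebra $\ell/k$ has relative discriminant $\mathfrak d$,*
$$Z=D^{r^2-r/2}\,N(\mathfrak d)^{r-1/2}\,\Pi_r^d\,L_{\ell/k}(r)\prod_{j<r}\zeta_k(2j),\qquad\Pi_r:=c_1\cdots c_{r-1}\,c_{r/2}.$$

We use three properties of the local factors.

(a) Always $\lambda_v\ge1$, with equality if $P_v$ is hyperspecial.

(b) If $\mathbb G$ splits over an unramified extension of $k_v$ and $P_v$ is not hyperspecial, then $\lambda_v>4$. Indeed, in all our cases $r\geq4$ and $|\mathcal M_v(\mathbf F_{q_v})|>0.6\,q_v^{\dim\mathcal M_v}$. So [P, Prop. 2.10] gives $\lambda_v>0.6\,q_v^{r+1}/(q_v+1)$.

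(c) For the groups of Theorem 1.2, $\lambda_v$ is an integer (cf. [PY, 2.5]). To see this, note that the Weyl group $W'$ of $M_v$ is a reflection subgroup of the Weyl group $W$. Since $\mathbb G$ is an inner form, Frobenius acts through some $w\in W$ normalizing $W'$. By the order formula for finite reductive groups, $\pm\lambda_v$ is the value at $q_v$ of the graded trace of $w$ on the $W'$-invariants in the coinvariant algebra of $W$.

## 3. Bounding the Volume: Global Considerations

In Sections 3 and 4, the group $G$ is as in Theorem 1.2.

### 3.1 The reference manifold

Apart from $\mathrm{Spin}(p,q)$ with $p-q\equiv\pm3\pmod 8$, each $G$ has a $\mathbf Q$-form that splits at every prime [G]. We take all $P_v$ hyperspecial and put $\lambda_0=1$.

In the remaining case $r\ge6$, and the Hasse–Minkowski classification gives a $\mathbf Q$-form that splits at every prime except $3$. At $3$ we take the parahoric subgroup with reductive quotient of type ${}^2D_r$, and elsewhere hyperspecial ones. The local factor at $3$ is $\lambda_0=3^r-1$.

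**Proposition 3.1.** *The space $X$ covers a noncompact orientable arithmetic manifold $M$ with*
$$\nu(M)=\lambda_0Z(\mathbf Q)\prod_{j\in J}4^j(4^j-1)<1.26\,\lambda_0\prod_{j\in J}16^jc_j.$$

*Proof.* Let $\Lambda$ be the principal arithmetic subgroup just described, and let $K\subset P_2$ be as in Corollary 2.2. Then $\Lambda\cap K$ is torsion-free, so it meets $C$ trivially. By strong approximation its index in $\Lambda$ is $\prod_J4^j(4^j-1)$.

The manifold $M=(\Lambda\cap K)\backslash X$ is orientable because $G$ is connected, and noncompact by Lemma 2.3. Theorem 2.5 gives its volume.

Finally, $\prod_{j\ge1}(1-4^{-j})\zeta(2j)<1.26$. The first two factors are $\pi^2/8$ and $\pi^4/96$, and the others are less than $1+2\cdot9^{-j}$. ∎

For $\mathbf H^8$ and $\mathbf H^{10}$ this gives $|\chi(M)|=1088$ and $4\,317\,184$. The manifolds of [BE] have $|\chi|=3\,171\,350$ and $725\,639\,764\,850$.

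### 3.2 A lower bound for closed manifolds

Let $\Gamma\subset G/C$ be a torsion-free cocompact arithmetic lattice. Then $k\ne\mathbf Q$ by Lemma 2.3. The isometry group of $X$ has at most two components, so Theorem 1.2 will follow from
$$\nu(\Gamma)>2\nu(M).\tag{3.1}$$
The next lemma is a form of the index estimate of Rohlfs and Borel–Prasad [BP].

**Lemma 3.2.** *One has $\nu(\Gamma)=2^{-e}m\,Z(k)$ with integers $e\ge0$ and $m\ge1$. Moreover, $\nu(\Gamma)\ge2^{2-d}Z(k)/h$.*

*Proof.* If $C=1$, then $\Gamma\subset\Lambda$, and both claims follow from (c) and $d\ge2$.

Otherwise, consider the connecting homomorphism $\delta:\Gamma\to k^\times/k^{\times2}$. Its kernel $\Gamma_1$ lies in $\overline\Lambda$. Its values are totally positive, since $\Gamma$ lies in the identity component at every real place.

Let $T$ be the set of places where $P_v$ is not hyperspecial. For $v\notin T$, the group $\Gamma$ lies in a hyperspecial subgroup of $\overline{\mathbb G}(k_v)$, so the values of $\delta$ have even valuation at $v$. Thus $[\Gamma:\Gamma_1]$ is a power of $2$, and it is at most $2^{|T|+d-1}h$. Both claims follow from (b), (c) and
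$$\nu(\Gamma)=\frac{[\overline\Lambda:\Gamma_1]}{[\Gamma:\Gamma_1]}\cdot2Z(k)\prod_{v\in T}\lambda_v.\qquad∎$$

### 3.3 Monotonicity and reduction to five fields

Put $\alpha_j=\alpha_j(k)=D^{2j-1/2}c_j^{d-1}16^{-j}$. By Proposition 3.1,
$$\frac{Z(k)}{\nu(M)}>\frac{\zeta_k(2)}{1.26\,\lambda_0}\prod_{j\in J}\alpha_j.\tag{3.2}$$

**Proposition 3.3.** *If $k$ is not exceptional, then (3.1) holds.*

*Proof.* Let $\rho=D^{1/d}\ge\sqrt{17}$. Since $c_{j+1}/c_j=2j(2j+1)/4\pi^2>1/7$, we have
$$\alpha_{j+1}/\alpha_j>\rho^2(\rho^2/7)^{d-1}/16>1.$$
Also $c_5>0.00378$, so $\rho^{9.5}c_5>1$ and $\alpha_5\ge17^{9.5}c_516^{-5}>3^6$. Therefore
$$\prod_{j\in J}\alpha_j\ge3^{6(r-4)}\alpha_1\alpha_2\alpha_3\alpha_4\ge\lambda_0\,\alpha_1\alpha_2\alpha_3\alpha_4.$$

Now $c_1c_2c_3c_4>\gamma:=3.94\cdot10^{-10}$ and $1.26\cdot16^{10}<1.39\cdot10^{12}$. Lemma 3.2, (3.2) and (2.1) give
$$\frac{\nu(\Gamma)}{\nu(M)}>\frac{2^{2-d}\zeta_k(2)D^{18}\gamma^{d-1}}{1.39\cdot10^{12}\,h}\ge\frac{2^{2-d}(d^d/d!)^2D^{17}\gamma^{d-1}}{1.39\cdot10^{12}}.$$
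For $D=17$ we have $h=1$, and the middle term exceeds $3.9$. In the other cases of (2.2), the last term exceeds $30$ if $d=2$, exceeds $300$ if $d=3$, and exceeds $106^d/137$ if $d\ge4$. ∎

## 4. Local Considerations and the Proof of Theorem 1.2

### 4.1 Valuations of zeta values

To each exceptional field we attach a set $S$ of primes. We write $j_S$ for the largest divisor of $j$ composed of primes in $S$. The integer $w$ in the table is the $S$-part of $2^d/|\zeta_k(-1)|$.

| $D$ | $5$ | $8$ | $12$ | $13$ | $49$ |
|---|---|---|---|---|---|
| $\zeta_k(-1)$ | $1/30$ | $1/12$ | $1/6$ | $1/6$ | $-1/21$ |
| $S$ | $2,3,5$ | $2,3$ | $2,3$ | $2,3$ | $2,3$ |
| $w$ | $120$ | $48$ | $24$ | $24$ | $24$ |

**Lemma 4.1.** *For $p\in S$ and $j\ge1$,*
$$\operatorname{ord}_p\zeta_k(1-2j)=\operatorname{ord}_p\zeta_k(-1)-\operatorname{ord}_pj.$$

*Proof.* First let $p\in\{2,3\}$. The Riemann zeta function satisfies this formula by the von Staudt–Clausen theorem. As $k$ is abelian, it suffices to show that $\operatorname{ord}_pL(1-2j,\chi)$ is independent of $j$ for each nontrivial character $\chi$ of $k$.

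Choose $u$ prime to $6f$ with $\chi(u)\ne1$, and put
$$I_j=\tfrac12(1-\chi(u)u^{2j})(1-\chi(p)p^{2j-1})L(1-2j,\chi).$$
In (2.3), both the integrand and the measure are odd. So $-I_j$ is the integral over an open and closed fundamental domain for $\pm1$. Squares of units are $1$ modulo $8$ in $\mathbf Z_2$, and $1$ modulo $3$ in $\mathbf Z_3$. Hence $I_j\equiv I_1$ modulo $8$ if $p=2$, and modulo $3$ if $p=3$.

For the four quadratic fields, $L(-1,\chi)=-2/5,-1,-2,-2$. Thus $\operatorname{ord}_2I_1\le1$ and $\operatorname{ord}_3I_1=0$.

For the cubic field, $L(-1,\chi)\in\mathbf Q(\sqrt{-3})$ has norm $4/7$. Neither $2$ nor $3$ splits in $\mathbf Q(\sqrt{-3})$, so $\operatorname{ord}_2I_1=0$ and $\operatorname{ord}_3I_1=1/2$.

In every case it follows that $\operatorname{ord}_pI_j=\operatorname{ord}_pI_1$. The Euler factor in $I_j$ is a unit. Since $u^2\equiv1\pmod{24}$, the factor $1-\chi(u)u^{2j}$ has the same valuation as $1-\chi(u)$. This proves the claim.

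Now let $p=D=5$ and $u=3$. The quadratic character satisfies $\chi(y)\equiv y^2\pmod5$. Modulo $5$, the integrands in (2.3) for $\chi$ and for the trivial character are therefore $y$ and $y^3$, in some order. The product of the two integrals is
$$(1-81^j)(1-5^{2j-1})\zeta_k(1-2j),$$
and it is thus independent of $j$ modulo $5$. For $j=1$ it equals the unit $32/3$. Since $\operatorname{ord}_5(81^j-1)=1+\operatorname{ord}_5j$, the lemma follows. ∎

**Corollary 4.2.** *If $k$ is exceptional, then $\nu(\Gamma)\ge z:=Z(k)\prod_{j\in J}w\,j_S$.*

*Proof.* For $p\in S$, Lemmas 4.1 and 2.4 give $\operatorname{ord}_pz=0\le\operatorname{ord}_p\nu(\Gamma)$. A prime $p\notin S$ is odd, so Lemma 3.2 gives $\operatorname{ord}_pz=\operatorname{ord}_pZ(k)\le\operatorname{ord}_p\nu(\Gamma)$. Hence $\nu(\Gamma)/z$ is a positive integer. ∎

### 4.2 Excluding the exceptional fields

Put $\beta_j=w\,j_S\,\alpha_j$. By (3.2) and Corollary 4.2, it suffices to prove
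$$\prod_{j\in J}\beta_j>2.52\,\lambda_0.\tag{4.1}$$

For $D=5$, the numbers $\beta_1,\dots,\beta_6$ exceed
$$2.12,\quad1,\quad1.19,\quad2.65,\quad9.45,\quad49.$$
For $j\ge7$ we have $\beta_j\ge120\alpha_7>50$. If $\lambda_0=1$, the product in (4.1) is at least $\beta_1\beta_4>5.6$. Otherwise $J=\{1,\dots,r\}$ with $r\ge6$, and the product exceeds $3000\cdot50^{r-6}>2.52\cdot3^r$.

For the other four fields, $\beta_j$ is at least $\tau_j/5^{\operatorname{ord}_5j}$ times its value for $D=5$, where
$$\tau_j=(w/120)(D/5)^{2j-1/2}c_j^{d-2}.$$
In each case $\tau_1>0.15$, $\tau_2>2$ and $\tau_{j+1}\ge2.56\,\tau_j$. So $\tau_j\ge j$ for $j\ge2$, and $\tau_1\tau_4>1$. As $1,4\in J$, the product in (4.1) is larger than it is for $D=5$.

This proves Theorem 1.2. It includes $\mathbf H^{2r}$ for every $r\ge4$, because $2r-1\equiv\pm1\pmod 8$ for $r=4,5$. Together with the known cases $n=2,4,6$, this proves Theorem 1.1 for even $n$.

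## 5. Odd Dimensions and the Final Steps

Let $n=2r-1$ with $r\ge5$.

### 5.1 The reference manifold

According as $r\equiv1,2,3,0\pmod4$, let $R=0,A_2,A_4,E_6$, of determinant $\Delta=1,3,5,3$. Consider the even lattice $\mathrm{II}_{1,1}\oplus E_8^{\,c}\oplus R$ of signature $(n,1)$.

Its spin group is semisimple over $\mathbf Z_p$ for $p\nmid\Delta$. At $p=\Delta$ the reductive quotient has type $B_{r-1}$. So all local factors are $1$. Let $\psi$ be the discriminant character, which has conductor $\Delta$. The subgroup of Corollary 2.2 has index
$$2^{r^2}(2^r-\psi(2))\prod_{j<r}(4^j-1).$$
As in Proposition 3.1, and since $(1-\psi(2)2^{-r})L(r,\psi)<1.005$, we obtain a noncompact orientable manifold $M$ with
$$\nu(M)<1.27\,\Delta^{r-1/2}4^{r^2}\Pi_r.\tag{5.1}$$

### 5.2 A lower bound for closed manifolds

Let $N=\Gamma\backslash\mathbf H^n$ be closed, orientable and of simplest type. Then $\mathbb G=\mathrm{Spin}(V,Q)$, and $k\ne\mathbf Q$ by Meyer's theorem. The discriminant of $Q$ takes both signs at the real places, so $\ell$ is a field.

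By [BT], the points of the building at $v$ are the maximinorant additive norms on $V\otimes k_v$. The graded pieces of such a norm are indexed by $\mathbf R/\mathbf Z$. The pieces at $0$ and $1/2$ are nonsingular quadratic spaces over the residue field, of dimensions $a_v$ and $b_v$. (In characteristic $2$ and odd dimension, this allows an anisotropic radical of dimension one.) The remaining pieces form dual pairs, of dimensions $n_i$.

The group $M_v$ is isogenous to $\mathrm{SO}_{a_v}\times\mathrm{SO}_{b_v}\times\prod\mathrm{GL}_{n_i}$. If $v\mid\mathfrak d$, then $a_v,b_v$ are odd and $\mathcal M_v$ has type $B_{r-1}$. Otherwise they are even and $\mathcal M_v$ has type $D_r$. Among the factors of $M_v$, only a nonsplit $\mathrm{SO}_2$ has more than $q_v^{\dim}$ points. Hence
$$\lambda_v\ge\tfrac14q_v^{(\dim\mathcal M_v-\dim M_v)/2}.\tag{5.2}$$

Elements of $\Gamma$ are represented by similitudes with totally positive multipliers. Let $T_0$ be the set of places where some multiplier has odd valuation. At $v\in T_0$, such a similitude exchanges the two quadratic pieces of $x_v$. So $a_v=b_v$ and $\dim M_v\le a_v(a_v-1)+(r-a_v)^2$. This is at most $r^2$, and at most $r(r-1)$ if $a_v$ is odd. For the point $x_v$ we therefore get
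$$\lambda_v\ge\tfrac14q_v^{(r-1)^2/2}\qquad(v\in T_0).\tag{5.3}$$

Put
$$F_r=\frac{D^{r^2-r/2}\,\Pi_r^{d-1}}{1.27\,\Delta^{r-1/2}4^{r^2}}.$$

**Lemma 5.1.** *Let $(y_v)$ be a family of points, equal to $x_v$ for almost all $v$, such that every isometry fixing $x_v$ fixes $y_v$. Define $\Lambda$ and $\lambda_v$ from the $y_v$. Let $T$ be the set of places where $y_v$ is not hyperspecial, and let $\iota$ be the least common multiple of the orders of the finite subgroups of $\overline\Lambda$. Then*
$$\frac{\nu(N)}{\nu(M)}>\frac{2\,\zeta_k(2)\,\iota\,F_r}{2^{|T_0|}s^2}\prod_{v\in T}\frac{\lambda_vN(\mathfrak d_v)^{r-1/2}}2.$$

*Proof.* The elements of $\Gamma$ with square multiplier form a subgroup $\Gamma_0$ of index at most $2^{|T_0|}s$. It lifts uniquely to $\mathrm{SO}(V)(k)\cap\mathrm{SO}_0(n,1)$, and it fixes every $y_v$.

The spinor norms of its elements are totally positive and have even valuation outside $T$. So the kernel of the spinor norm has index at most $2^{|T|}s$ in $\Gamma_0$. This kernel is a torsion-free subgroup of $\overline\Lambda$, and its index there is divisible by $\iota$.

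Now apply Theorem 2.5 and (5.1), using $\zeta_k(4)L_{\ell/k}(r)>1$. ∎

### 5.3 Reduction to two fields

In this subsection we take $y_v=x_v$ and use only $\iota\ge1$. By (5.3), the local factors at $T_0\subset T$ absorb $2^{|T_0|}$.

**Non-exceptional fields.** By (a) and (b), $\nu(N)/\nu(M)>2\zeta_k(2)F_r/s^2$. We have $\Pi_{r+1}/\Pi_r=rc_r/2\pi$. Arguing as in Proposition 3.3,
$$\frac{F_{r+1}}{F_r}\ge\frac{17^{2r+1/2}\,rc_r}{2\pi\cdot4^{2r+1}\,\Delta'^{\,r+1/2}}>1,$$
where $\Delta'=3$ for $r=5$ and $\Delta'=5$ for $r\ge6$. So we may assume $r=5$.

For $D=17$ we have $s=1$ and $F_5>3$. Otherwise, (2.1) and $\zeta_k(2)<1.65^d$ give
$$\frac{\nu(N)}{\nu(M)}>\frac{8\,(d^d/d!)^4D^{20.5}(9.67\cdot10^{-13})^{d-1}}{6.6^d\cdot1.43\cdot10^{15}}.$$
By (2.2), this exceeds $2$ if $d=2$, exceeds $9$ if $d=3$, and exceeds $20^d/173$ if $d\ge4$.

**Exceptional fields.** We claim that $N(\mathfrak d)\ge\eta$, where $\eta=11,7,8,3,7$ for $D=5,8,12,13,49$.

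If $k$ is quadratic, then $\ell$ is a quartic field with one complex place, of absolute discriminant $D^2N(\mathfrak d)$. The smallest such discriminants are
$$275,\ 283,\ 331,\ 400,\ 448,\ 475,\ 491,\ 507,\ 563,\ 643$$
(see [LMFDB]). The claim follows by comparison with the norms of ideals in $k$, noting that $N(\mathfrak d_v)\ge q_v^2$ at a ramified dyadic place. For $D=49$, the narrow class number is $1$, so some prime ramifies, and its norm is at least $7$.

If two places ramify, they contribute at least $45,28,12,9,91$ respectively to $N(\mathfrak d)$. Each of these is at least $1.5\eta$. Hence in all cases
$$\prod_{v\mid\mathfrak d}\tfrac12N(\mathfrak d_v)^{r-1/2}\ge\tfrac12\eta^{r-1/2}.\tag{5.4}$$

For $v\in T$, put $\tilde\lambda_v=\lambda_v$ if $v\mid\mathfrak d$, and $\tilde\lambda_v=\lambda_v/2$ otherwise. Then $\tilde\lambda_v\ge1$. For any family $(y_v)$ as in Lemma 5.1 we obtain
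$$\frac{\nu(N)}{\nu(M)}>\frac{\iota\prod_{v\in T}\tilde\lambda_v}{2^{|T_0|}s^2\,\Theta_r},\qquad\Theta_r:=\frac1{F_r\,\eta^{r-1/2}}.\tag{5.5}$$

The numbers $\Pi_5,\dots,\Pi_{11}$ exceed
$$9.67\cdot10^{-13},\ \ 2.91\cdot10^{-15},\ \ 2.93\cdot10^{-17},\ \ 1.36\cdot10^{-18},\ \ 3.8\cdot10^{-19},\ \ 8.3\cdot10^{-19},\ \ 1.7\cdot10^{-17},$$
and $\Pi_r$ increases for $r\ge9$. This gives the following upper bounds for $\Theta_r$.

| | $r=5$ | $r=6$ | $r=7$ | $r=8$ | $r\ge9$ |
|---|---|---|---|---|---|
| $D=5$ | $5.8\cdot10^6$ | $1.4\cdot10^{10}$ | $1.3\cdot10^{12}$ | $2.2\cdot10^{10}$ | $5\cdot10^6$ |
| $D=8$ | $1200$ | $3.1\cdot10^4$ | $1.3\cdot10^4$ | $1$ | $1$ |

For $D=5$ and $r\ge11$, replacing $\Delta$ by $5$ gives a bound that decreases in $r$. The value of $\Theta_r$ for any other field is its value for $D=5$ multiplied by
$$(5/D)^{r^2-r/2}(11/\eta)^{r-1/2}\Pi_r^{2-d}.$$
For all $r\ge5$ this gives $\Theta_r<0.92$ if $D=13$, and $\Theta_r<0.1$ if $D=12$ or $49$. Since $s\le2$ for $D=12$ and $s=1$ for the other two, (5.5) disposes of these three fields.

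For $D=5,8$ we have $s=1$. Suppose that $T_0$ contains two places $v,v'$. Then $q_vq_{v'}\ge20$ or $14$ respectively. By (5.3), the right side of (5.5) is at least
$$\frac{(q_vq_{v'})^{(r-1)^2/2}}{256\,\Theta_r}>1.$$
We may therefore assume that $D\in\{5,8\}$ and $|T_0|\le1$.

### 5.4 Finite subgroups

Since the narrow class number is $1$, we can rescale $Q$ by a totally positive number so that $a_v\ge b_v$ for all $v$. Let $y_v$ be obtained from the norm $x_v$ by rounding each value outside $\frac12+\mathbf Z$ to the nearest integer. This family satisfies the hypothesis of Lemma 5.1.

From now on $a_v,b_v,\lambda_v$ refer to $y_v$. Thus $a_v+b_v=2r$ and $a_v\ge r\ge5$. The unit balls of the $y_v$ define a lattice $L\subset V$ whose stabilizer in $\mathbb G(k)$ is $\Lambda$. By (5.5), it remains to prove
$$\iota\prod_{v\in T}\tilde\lambda_v\ge2\Theta_r.\tag{5.6}$$

If $v\mid\mathfrak d$, then $\lambda_v$ is a Gaussian binomial coefficient in $q_v^2$, and $\tilde\lambda_v\ge q_v^{(a_v-1)(b_v-1)/2}$. For the other $v\in T$, (5.2) gives $\tilde\lambda_v\ge q_v^{a_vb_v/2}/8$. Consequently
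$$\tilde\lambda_v\ge\tfrac12q_v^{2r-4}\ \text{ if }b_v\ge2,\qquad\tilde\lambda_v\ge\tfrac12q_v^{6(r-4)}\ \text{ if }a_v\le8.\tag{5.7}$$

We consider totally positive root lattices over the integers of $k$, with $Q=1$ on all roots. The lattices $E_8$, $H_4$ (for $D=5$) and $F_4$ (for $D=8$) are even unimodular. Their reflection groups have orders $696\,729\,600$, $14\,400$ and $1152$. For $D=5$, the lattice $H_2$ is unimodular away from $\sqrt5$, and its reflection group has order $10$.

**Lemma 5.2.** *If such a root lattice $R$ of rank at most $2r-2$ embeds in every $L_v$, then $|W(R)|/2$ divides $\iota$. An embedding at $v$ exists whenever $R_v$ is even unimodular of even rank less than $a_v$.*

*Proof.* By the Hasse–Minkowski theorem, $R$ embeds in a lattice in the genus of $L$. Each $L_v$ contains a hyperbolic plane, so its spinor norms include all units. By strong approximation, and since the narrow class number is $1$, the genus consists of one class. Thus $R\subset L$. Even products of reflections in the roots preserve $L$ and have trivial spinor norm. They form a subgroup of $\overline\Lambda$ of order $|W(R)|/2$.

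Over a finite field, a nonsingular quadratic space contains every nondegenerate space of smaller even dimension. Hensel's lemma then gives the second assertion. ∎

We now verify (5.6) in three cases.

**I. Some $a_v\le8$.** Then $r\le8$. Apply Lemma 5.2 to $H_4$ or $F_4$, and use (5.7). The left side of (5.6) is at least $3600\cdot4096^{r-4}$ for $D=5$, and at least $288\cdot64^{r-4}$ for $D=8$. Both bounds suffice by the table.

**II. All $a_v\ge9$.** The lattice $E_8$ shows that $348\,364\,800$ divides $\iota$. This suffices unless $D=5$ and $r\in\{6,7,8\}$. In those cases, if some $b_v\ge2$, then (5.7) supplies a further factor of at least $4^8/2$. The product then exceeds $10^{13}$, which suffices.

**III. $D=5$, $r\in\{6,7,8\}$ and all $b_v\le1$.** If $r=7$ or $8$, then all $a_v\ge13$. The lattice $E_8\oplus H_4$ gives $\iota>5\cdot10^{12}>2\Theta_r$.

Let $r=6$, so that all $a_v\ge11$. Suppose first that $b_v=0$ at $v=\sqrt5$. There, $H_4\oplus H_4\oplus H_2$ is the sum of a unimodular lattice of rank $9$ and a lattice of rank $1$. The first summand embeds in the unimodular lattice $L_v$. Its complement is unimodular of rank $3$, and so represents every integer. At all other places Lemma 5.2 provides an embedding. Hence $5^5\mid\iota$, and
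$$\iota\ge125\cdot348\,364\,800>4\cdot10^{10}>2\Theta_6.$$

If instead $b_v=1$ at $v=\sqrt5$, then this place ramifies in $\ell$. Since $N(\mathfrak d)\ge11$, a second place ramifies as well. So (5.4), and with it (5.5), improves by a factor of at least $\frac12(45/11)^{5.5}>1000$. The bound on $\iota$ from $E_8$ now gives $\nu(N)>\nu(M)$.

This completes the proof of Theorem 1.1. ∎
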